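\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\caA}{\mathcal A}
\newcommand{\caG}{\mathcal G}
\newcommand{\caL}{\mathcal L}
\newcommand{\caS}{\mathcal S}
\newcommand{\caW}{\mathcal W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\mkern-2mu\lvert\mkern-2mu\lvert #1\rvert\mkern-2mu\rvert\mkern-2mu\rvert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Phase coexistence for quantum Markov dynamics]{Phase coexistence for Markov dynamics on quantum lattice spin systems with on-site dissipation}
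\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice of quantum spins, damped independently by copies of one single-site Lindblad generator and coupled by a finite-range Hamiltonian of arbitrary strength. We determine the generators for which the coupling can produce phase coexistence that survives all weak local perturbations. In two or more dimensions this is possible if and only if the generator is not unital. Any finite number of phases can then coexist, and for qubits the Hamiltonian can be chosen translation invariant. For spontaneous decay, an explicit three-body coupling produces a second stationary state already on a chain. The proofs rest on a version of Toom's stability theorem for quantum dynamics with no underlying classical process.
\end{abstract}

\maketitle

\section{Introduction}

Spins that interact coherently and lose energy to independent local environments form the basic model of driven-dissipative many-body physics. The evolution is a quantum Markov semigroup, usually without detailed balance, and its phases are its stationary states in infinite volume. Crawford, De Roeck and Sch\"utz \cite{CDS} asked when there can be more than one. They proved uniqueness when the single sites relax and the interaction is weak. Discussing a damped Ising chain, they left open whether a second stationary state appears at stronger coupling. We study the general form of this question: for which single-site dissipators can a Hamiltonian interaction create phase coexistence?

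For classical dynamics, the main tool in the absence of detailed balance is Toom's theorem \cite{Toom}. It says that a monotone automaton which erodes finite islands of errors keeps its phase under weak noise. Coexistence can therefore occur in an open set of parameters \cite{BG}. Renormalization arguments extend this to random and asynchronous dynamics \cite{BrG,CL}, and G\'acs \cite{Gacs} obtained coexistence under non-degenerate noise even in one dimension.

For quantum dynamics, most rigorous work concerns uniqueness, see e.g.\ \cite{BDPP,CDS,CLMP,SMBB}. The examples of coexistence that we know of put the required structure into the dissipation. They use many-site jump operators that implement a classical rule or a decoder \cite{DST}, or specially damped ancillas that simulate such operators \cite{VWC}. For prescribed on-site losses, mean-field theory often predicts bistability, but whether it survives in finite dimension is debated \cite{LSM,Wei}. Erosion of errors was proposed in \cite{RGK} as a general mechanism for stable phases of open quantum systems. The closest precedent for our result is due to Ben-Or, Gottesman and Hassidim \cite{BGH}. They showed that externally controlled circuits can compute for a long time under weak non-unital qubit noise, which they use as a refrigerator.

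We show that in dimension $d\ge2$ stable phase coexistence can be produced by a time-independent finite-range Hamiltonian precisely when the dissipator is not unital (Theorem~\ref{thm} and Corollary~\ref{cor}). The dissipator is otherwise arbitrary. For the damping considered in \cite{CDS} we also give a chain with three-body interactions that passes from one stationary state to several as the coupling grows (Proposition~\ref{prop}). Both results follow from a finite-size criterion for the stability of a phase, Theorem~\ref{crit}, which applies to general finite-range generators.

\section{Definition of the Dynamics}

\subsubsection*{Quantum Spin System}
Each site $x\in\bbZ^d$ carries a copy $\caA_x$ of the $q\times q$ matrices, $q\ge2$. We write $\caA_\Lambda$ for the tensor product over a finite set $\Lambda$, $\caA$ for the quasi-local algebra, and $\tau$ for the normalized trace. The copy of a matrix $a$ at $x$ is $a_x$. States on finite systems are identified with density matrices, and distances are taken in the supremum norm. QMS stands for a semigroup of completely positive maps that fix the identity.

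\subsubsection*{On-site Dissipation}
All sites are subject to the same QMS generator
\begin{equation}
\caG(A)=i[h,A]+\sum_a\bigl(F_a^*AF_a-\tfrac12\{F_a^*F_a,A\}\bigr).
\end{equation}
Its adjoint $\caG^*$ acts on density matrices. We call $\caG$
\begin{itemize}
\item \emph{unital} if $\tau$ is stationary, i.e.\ $\caG^*(1)=\sum_a[F_a,F_a^*]=0$;
\item \emph{non-degenerate} if only scalars commute with all $F_a$ and $F_a^*$;
\item \emph{relaxing} if it has exactly one stationary state.
\end{itemize}
In finite dimension a unique stationary state attracts every state \cite{SW}, and it then does so exponentially fast. Dephasing and depolarizing noise are unital. Spontaneous decay, and thermal noise at any finite temperature, are not.

\subsubsection*{The Interaction}
A finite-range Hamiltonian is a formal sum $H=\sum_xH_x$ of uniformly bounded self-adjoint operators, each supported within a fixed distance of $x$. No smallness is assumed. We study
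\begin{equation}\label{eq:L}
\caL=\sum_x\caG_x+i[H,\,\cdot\,].
\end{equation}

\subsubsection*{Perturbations}
A \emph{local generator} is a sum $\sum_\Gamma\caL(\Gamma)$ of QMS generators on $\caA_\Gamma$, indexed by finite connected sets, such that the norm
\begin{equation}
\tnorm{\caL}_l=\sup_x\sum_{\Gamma\ni x}\e^{|\Gamma|/l}\norm{\caL(\Gamma)}_{\rm cb}
\end{equation}
of \cite{CDS} is finite for some $l>0$. The generator \eqref{eq:L} is of this form once each $H_x$ is assigned to a cube containing its support. Let $\caL_\Lambda$ be the sum of the terms inside $\Lambda$. By the Lieb--Robinson bound \cite{NVZ}, there are a strongly continuous QMS $\caS_t$ on $\caA$ and constants $C,v,\mu>0$ with
\begin{equation}\label{eq:LR}
\norm{\caS_t(A)-\e^{t\caL_\Lambda}(A)}\le C|X|\,\e^{vt-\mu\,d(X,\Lambda^c)}\norm A,\qquad A\in\caA_X,\ X\subset\Lambda .
\end{equation}

We say that $\caL$ has \emph{$m$ stable phases} if there are $l,\epsilon'>0$ such that every local generator $\caL'$ with $\tnorm{\caL'-\caL}_l\le\epsilon'$ has $m$ linearly independent stationary states. The perturbation may be coherent or dissipative, and it need not respect any symmetry.

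\section{Results}

\subsection{Dissipators That Allow Coexistence}

\begin{theorem}\label{thm}
Let $\caG$ be a single-site QMS generator.
\begin{enumerate}
\item Suppose that $\caG$ is unital and non-degenerate. There is $g>0$ such that, for every $d$ and every finite-range $H$,
\begin{equation}
\norm{\caS_t(A)-\tau(A)}\le C_H|X|\,\e^{-gt}\norm A,\qquad A\in\caA_X .
\end{equation}
In particular $\tau$ is the only stationary state.
\item Suppose that $\caG$ is not unital, and let $d\ge2$, $m\ge2$. There is a periodic finite-range $H$ for which $\caL$ has $m$ stable phases.
\item Suppose that $\caG$ is relaxing and that its stationary state is pure. Then also for $d=1$ there is a periodic finite-range $H$ for which $\caL$ has two distinct stationary states.
\end{enumerate}
For $q=2$, the Hamiltonians in (2) and (3) can be chosen translation invariant.
\end{theorem}

\begin{corollary}\label{cor}
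Let $d\ge2$. There is a finite-range $H$ for which \eqref{eq:L} has two stable phases if and only if $\caG$ is not unital.
\end{corollary}

Part (1) combines \eqref{eq:LR} with known entropy production estimates \cite{MSW,TPK}. The new statements are (2) and (3).

The natural way to build $H$ is to drive each spin according to a majority vote among three nearby regions. The difficulty is that a Hamiltonian acts in both directions. If a region controls a spin, that spin acts back on the region with comparable strength, and this can prevent the region from correcting its own errors. We avoid this by letting the vote read the \emph{purity} of the mean single-site state in each region. Purity is measured by averages of swap operators, which commute with all uniform fields, so the back-action drops out to leading order. A field can change the stationary purity of a site exactly when the dissipation is not unital, which explains the dichotomy.

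\begin{remark}
The Hamiltonians are designed for the purpose. Their range is large and depends on $\caG$. We do not decide the nearest neighbour Ising chain of \cite{CDS}. In (3) we prove stability for only one of the two states, and we do not treat $d=1$ for mixed single-site stationary states. Stable coexistence on a chain would presumably need a construction like that of \cite{Gacs}.
\end{remark}

\subsection{A Criterion for Stability}

Finite sets $N_1,\dots,N_\nu\subset\bbZ^d$ are called \emph{eroding} if there are linear forms $\ell_1,\dots,\ell_\nu$ with
\begin{equation}
\sum_i\ell_i=0,\qquad \ell_i\ge1\ \text{ on } N_i .
\end{equation}
This is Toom's condition \cite{Toom}. Divide the lattice into cubes of side $r$, called \emph{cells} and labelled by $b\in\bbZ^d$. Distances between cells refer to these labels. Suppose that the algebra of each cell contains projections $P_b^0\le\dots\le P_b^k=1$. We think of the index as a level of damage. The criterion asks that, within time $T$, the level of $b$ is very likely to drop if the cells in one of the sets $b+N_i$ are undamaged.

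\begin{theorem}\label{crit}
Fix eroding sets $N_i\subset[-M,M]^d$, an integer $k\ge1$ and $\alpha>0$. There is $\epsilon>0$, depending only on these data, with the following property.

Let $\caL$ be a local generator each of whose terms is supported in a set of cells of diameter at most $M$. Let $T>0$ and $B\ge1$. Suppose that for all $b$, $i$ and $0\le j\le k$ there is a $C^1$ path of operators $0\le Z(t)\le B$, $t\in[0,T]$, supported in the cells within distance $M$ of $b$, such that
\begin{equation}\label{eq:cert}
\dot Z\ge\caL Z,\qquad Z(0)\ge 1-P_b^{(j-1)_+},\qquad \norm{\Pi Z(T)\Pi}\le\epsilon,
\end{equation}
where $\Pi=P_b^j\prod_{b'\in b+N_i}P_{b'}^0$.

Then there are $l,\epsilon'>0$ such that the semigroup $\caS'_t$ of any local generator with $\tnorm{\caL'-\caL}_l\le\epsilon'$ satisfies
\begin{equation}
\omega\bigl(\caS'_{uT}(P_b^0)\bigr)\ge1-\alpha\qquad\text{for all $b$ and all integers } u\ge0,
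\end{equation}
for every state $\omega$ with $\omega(P_b^0)=1$ for all $b$.
\end{theorem}

The levels are never measured, so their histories interfere and have no probability distribution. Toom's union bound over contours is therefore unavailable. We estimate amplitudes of fault histories instead, as is done for coherent noise in quantum fault tolerance \cite{AGP,TB}. We combine this with the hierarchical decomposition of sparse errors from \cite{DRS,Gacs}.

\subsection{Example}

\subsubsection*{A Damped Qubit Chain With Three-Body Coupling}
Take $d=1$ and the dissipator of the Ising example in \cite{CDS},
\begin{equation}\label{eq:damp}
\caG(A)=i[h\sigma^3,A]+\sigma^+A\sigma^--\tfrac12\{\sigma^+\sigma^-,A\},\qquad h\in\mathbb R .
\end{equation}
For an interval $W$, let $U_W$ be the average, over all subintervals of $n$ sites in $W$ and all pairs $z\ne z'$ in the subinterval, of $1-\boldsymbol\sigma_z\cdot\boldsymbol\sigma_{z'}$. This is four times a mean singlet density. Put
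\begin{equation}\label{eq:ex}
H=J\sum_x\sigma_x^1\bigl(U_{[x+r,\,x+11r)}+U_{[x-11r,\,x-r)}\bigr).
\end{equation}
Singlets thus facilitate spin flips. The state with all spins down is stationary for every $J$. By \cite[Theorem 3.1]{CDS} it is the only stationary state when $|J|$ is small.

\begin{proposition}\label{prop}
For every $h$ there are $n$, $r$ and an open interval of couplings $J$ for which \eqref{eq:damp}, \eqref{eq:ex} has a translation invariant stationary state $\omega$ with $\omega(\sigma_0^3)>-0.6$.
\end{proposition}

\section{Proofs}

\subsection{Proof of Theorem \ref{crit}}
We use two lemmata. The first shows that failures in one time step are jointly unlikely. The second is purely combinatorial.

Assume $2\e\epsilon\le1$, and set
\[
\e^{1/l}=1+B/\epsilon,\qquad \epsilon'=\frac1{T((2M+1)r)^d},\qquad n_M=(3M+1)^d .
\]
Let $\Lambda$ be a finite union of cells.

\begin{lemma}\label{lem:step}
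Let $I$ be a set of cells whose $2M$-neighbourhood lies in $\Lambda$. For each $b\in I$ choose $i,j$, and let $Z_b$, $\Pi_b$ and $Q_b=1-P_b^{(j-1)_+}$ be as in \eqref{eq:cert}. If $\Pi,Q$ are projections with $\Pi\le\Pi_b$ and $Q\le Q_b$ for all $b\in I$, then
\[
\norm{\Pi\,\e^{T\caL'_\Lambda}(Q)\,\Pi}\le(2\e\epsilon)^{|I|/n_M}.
\]
\end{lemma}

\begin{proof}
Some subset of $I$ of size at least $|I|/n_M$ has mutual distances larger than $3M$. It suffices to assume that $I$ itself has this property and to prove the bound with exponent $|I|$.

Put $X(t)=\prod_{b\in I}(Z_b(t)+\epsilon)$. The factors have disjoint supports, and no term of $\caL$ meets two of them. Hence $\caL$ acts by the Leibniz rule, and $\dot X\ge\caL_\Lambda X$.

The map $\caW(\Gamma)=\caL'(\Gamma)-\caL(\Gamma)$ annihilates $X$ unless $\Gamma$ meets one of the supports, and $\Gamma$ meets at most $|\Gamma|$ of them. Each factor lies between $\epsilon$ and $B+\epsilon$, so
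\[
\caW(\Gamma)X\le\norm{\caW(\Gamma)}_{\rm cb}\,\e^{|\Gamma|/l}X .
\]
Summing over $\Gamma$ gives $\caL'_\Lambda X\le\dot X+|I|X/T$. By positivity of the semigroup, the function $s\mapsto\e^{|I|s/T}\e^{(T-s)\caL'_\Lambda}(X(s))$ is increasing. Since $Q\le X(0)$, we get $\e^{T\caL'_\Lambda}(Q)\le\e^{|I|}X(T)$. Now compress with $\Pi\le\prod_b\Pi_b$.
\end{proof}

We write $p=(b,u)\in\bbZ^{d+1}$ for space-time points, and we let $\ell_i$ act on the spatial part. Put $\tilde N_i=N_i\times\{-k,\dots,-1\}$. For a finite set $E$, let $[E]$ be the smallest set that contains $E$ and contains every $p$ for which $p+\tilde N_i$ meets $[E]$ for all $i$. This set is bounded below in time.

\begin{lemma}\label{lem:comb}
There is a constant $A$, depending only on $M$, $k$ and the forms $\ell_i$, with the following property. Let $E=\bigcup_{s\ge0}E_s$ be finite. Suppose that $E_s$ is a union of clusters of diameter at most $\alpha_s\ge1$ and mutual distance at least $\beta_s$. Define $D_{-1}=0$ and $D_s=A(\alpha_s+D_{s-1})$. If $\sum_sD_s/\beta_s\le1/A$, then every point of $[E]$ is within distance $D_s$ of $E_s$ for some $s$.
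\end{lemma}

\begin{proof}
A \emph{path} is a sequence of points with steps in $\bigcup_i\tilde N_i$. Each step has length at most $R=\max(M,k)$ and lowers the time by at least one. Let $c$ be a Lipschitz constant for the $\ell_i$, and put $C_0=1+6(cR+1)$. Define
\[
w_s=(1+C_0)D_{s-1},\qquad \gamma_0=1/k,\qquad \gamma_{s+1}=\gamma_s-2RC_0D_s/\beta_s .
\]
For large $A$ we have $\gamma_s\ge1/(2k)$, $\beta_s\ge8D_s$ and $D_s\ge\max(\alpha_s,w_s,R)$.

Let $E_{<s}=\bigcup_{s'<s}E_{s'}$ and $X_s=[E_{<s}]$. We prove two statements by induction.
\begin{itemize}
\item[(a$_s$)] Let $E_{<s}\subset E'\subset E$ and $p\in[E']\setminus X_s$. For each $i$ there is a path in $[E']\setminus X_s$ from $p$ to $E'$ such that $\ell_i$ increases by at least $\gamma_st-w_s$ along every initial segment of duration $t$.
\item[(b$_s$)] Every point of $X_{s+1}\setminus X_s$ is within distance $D_s$ of $E_s$.
\end{itemize}
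The lemma follows from (b$_s$) for all $s$. For (a$_0$), take steps in $\tilde N_i$ within $[E']$ until $E'$ is reached.

\emph{(a$_s$) implies (b$_s$).} We use induction on time. Let $p\in X_{s+1}\setminus(X_s\cup E_s)$, and take the $\nu$ paths given by (a$_s$) with $E'=E_{<s+1}$. Their points other than $p$ are earlier than $p$, so each is within $D_s$ of a cluster of $E_s$. Since $\beta_s>2D_s+2R$, this is one and the same cluster for all points of all paths. The paths therefore end in that cluster, at points $p_i$ reached after times $t_i$. Because $\sum_i\ell_i=0$,
\[
\gamma_s\sum_it_i-\nu w_s\le\sum_i\ell_i(p_i-p)=\sum_i\ell_i(p_i-p_1)\le\nu c\alpha_s .
\]
Hence $|p-p_1|\le Rt_1\le2k\nu R(c\alpha_s+w_s)\le D_s$ if $A$ is large.

\emph{(a$_s$) and (b$_s$) imply (a$_{s+1}$).} Let $E'\supset E_{<s+1}$ and $Y=[E']\setminus X_{s+1}$. From any $p\in Y\setminus E'$ some step leads into $Y$. Indeed, $p\notin X_{s+1}$ means that some $p+\tilde N_i$ misses $X_{s+1}$, and this set meets $[E']$.

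Call the $(D_s+R)$-neighbourhood of a cluster of $E_s$ its \emph{zone}. We build a path by the following two rules and stop on reaching $E'$.
\begin{itemize}
\item Outside the zones, follow a path given by (a$_s$) until it enters a zone. Its points, including the last one, are at distance more than $D_s$ from $E_s$. By (b$_s$) they lie in $Y$.
\item From a point in a zone, take arbitrary steps within $Y$ until the time is lower than all times in that zone. We call this a detour.
\end{itemize}
A detour lasts at most $\alpha_s+2D_s+3R\le6D_s$. Successive detours start in different zones, which are at distance at least $\beta_s/2$. An initial segment of duration $t$ thus meets at most $1+2Rt/\beta_s$ detours.

Compared with an increase of $\ell_i$ at rate $\gamma_s$, a detour loses at most $6(cR+1)D_s$. The restart of (a$_s$) that follows it loses at most $w_s\le D_s$. The total increase is therefore at least
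\[
\gamma_st-w_s-(1+2Rt/\beta_s)C_0D_s\ge\gamma_{s+1}t-w_{s+1}.\qedhere
\]
\end{proof}

We now prove the theorem. Fix $p_0=(b_0,u_0)$ with $u_0\ge1$, and let
\[
\mathcal K=\{(b,u):1\le u\le u_0,\ |b-b_0|\le M(u_0-u)\}.
\]
Take $\Lambda$ so large that it contains the $2M$-neighbourhood of every cell occurring in $\mathcal K$.

\subsubsection*{Histories and Faults}
A configuration $\xi$ assigns a level in $\{0,\dots,k\}$ to each cell of $\Lambda$. Its projection is $P(\xi)=\prod_b(P_b^{\xi(b)}-P_b^{\xi(b)-1})$, where $P_b^{-1}=0$. Let $V$ be a Stinespring isometry for $\e^{T\caL'_\Lambda}$, applied with a fresh environment at each step, and let $\psi$ purify $\omega|_{\caA_\Lambda}$. For a function $f$ of the history $(\xi_0,\dots,\xi_{u_0})$, define the vector
\[
\psi[f]=\sum_{\xi_0,\dots,\xi_{u_0}}f(\xi_0,\dots,\xi_{u_0})\,P(\xi_{u_0})V\cdots P(\xi_1)VP(\xi_0)\psi .
\]
Only $\xi_0\equiv0$ contributes, and $\psi[1]$ purifies the state at time $u_0T$.

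A point $(b,u)\in\mathcal K$ is a \emph{fault} if $\xi_{u-1}$ vanishes on $b+N_i$ for some $i$, and yet $\xi_u(b)>(\xi_{u-1}(b)-1)_+$. Let $x_p$ be the indicator of a fault at $p$, with $x_p=0$ outside $\mathcal K$, and let $x_I=\prod_{p\in I}x_p$. We claim that
\begin{equation}\label{eq:amp}
\norm{\psi[x_I]}\le\epsilon_0^{|I|},\qquad \epsilon_0=\nu(k+1)(2\e\epsilon)^{1/(2n_M)} .
\end{equation}
Indeed, $\psi[x_I]$ is obtained by applying to $\psi$ one operator for each time $u$. This operator is the sum of $P(\xi')VP(\xi)$ over the pairs $(\xi,\xi')$ that have faults on the time slice $I_u$ of $I$. Split the sum according to the level $j=\xi(b)$ and the first index $i$ with $\xi=0$ on $b+N_i$, for each $b\in I_u$. This gives at most $(\nu(k+1))^{|I_u|}$ terms $QV\Pi$, with $Q,\Pi$ as in Lemma~\ref{lem:step}. Since $\norm{QV\Pi}^2=\norm{\Pi\e^{T\caL'_\Lambda}(Q)\Pi}$, the bound \eqref{eq:amp} follows.

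For a multilinear polynomial $f=\sum_If_Ix_I$, put $|f|=\sum_I|f_I|\epsilon_0^{|I|}$. Then $\norm{\psi[f]}\le|f|$. Moreover $|ff'|\le|f||f'|$ if $f$ and $f'$ involve disjoint sets of variables.

\subsubsection*{Sparse Histories}
Let $\lambda$ be a large odd integer, $L_0=1$ and $L_{h+1}=\lambda^{h+1}L_h$. Partition $\bbZ^{d+1}$ into \emph{$h$-boxes} of side $L_h$, one of which is centred at $p_0$. Each $(h+1)$-box consists of $\mu_h=\lambda^{(h+1)(d+1)}$ $h$-boxes.

A $0$-box is bad if it is a fault. An $(h+1)$-box is bad if it contains at least two bad $h$-boxes. Let $\Omega$ be the event that $p_0$ is not a fault and that, for every $h$, the non-central $h$-boxes in the central $(h+1)$-box are not bad.

On $\Omega$ no central box is bad. Each fault therefore has a first $h$ such that its $(h+1)$-box is not bad. Give it the rank $(h,\pi)$, where $\pi\in\{0,1\}^{d+1}$ is the parity class of that $(h+1)$-box. Number the ranks by $s=0,1,\dots$ in order of increasing $h$. Let $E_s$ be the set of faults of rank $s$, thickened by adding $\{0\}\times\{0,\dots,k-1\}$.

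A box that is not bad contains at most one bad box of the previous size. Hence the $E_s$ consist of clusters as in Lemma~\ref{lem:comb}, with $\alpha_s=L_h+k$ and $\beta_s=L_{h+1}-k$. Each $h$ accounts for $2^{d+1}$ ranks. By induction, $D_s\le A'L_h$ for all large $\lambda$, with $A'$ independent of $\lambda$. We fix $\lambda$ so large that $\sum_sD_s/\beta_s\le1/A$ and $D_s<L_{h+1}/2-k$.

On $\Omega$, faults of rank $(h,\pi)$ lie outside the central $(h+1)$-box. Lemma~\ref{lem:comb} therefore gives $p_0\notin[E]$, where $E=\bigcup_sE_s$.

Next, $\xi_u(b)=0$ for every $p=(b,u)\in\mathcal K\setminus[E]$, by induction on $u$. Indeed, some $p+\tilde N_i$ misses $[E]$, so the levels vanish at its points of non-negative time. Also, there was no fault at $b$ during the last $k$ steps. The level of $b$ has thus either dropped or been zero in each of the last $\min(k,u)$ steps, and $\xi_0\equiv0$. We conclude that
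\begin{equation}\label{eq:good}
(1-P_{b_0}^0)\,\psi[1_\Omega]=0 .
\end{equation}

\subsubsection*{The Remaining Histories}
The indicator that at least two of $\mu$ binary variables equal one is $\sum_{j\ge2}(-1)^j(j-1)e_j$, where the $e_j$ are the elementary symmetric polynomials. Distinct $h$-boxes involve disjoint variables. So if the indicator of a bad $h$-box has $|\cdot|\le\epsilon_h$ and $\mu_h\epsilon_h\le1$, we may take
\[
\epsilon_{h+1}=(\mu_h\epsilon_h)^2\ge\sum_{j\ge2}(j-1)\binom{\mu_h}{j}\epsilon_h^j .
\]
Since $\sum_h2^{-h}\log\mu_h<\infty$, we obtain $\epsilon_h\le(C_\lambda\epsilon_0)^{2^h}$ for small $\epsilon_0$, and the condition $\mu_h\epsilon_h\le1$ holds throughout. The conditions defining $\Omega$ also involve disjoint variables. Therefore
\[
|1-1_\Omega|\le(1+\epsilon_0)\prod_h(1+\epsilon_h)^{\mu_h}-1\le\sqrt\alpha
\]
if $\epsilon$ is small enough. Together with \eqref{eq:good}, this gives $\norm{(1-P_{b_0}^0)\psi[1]}^2\le\alpha$. Letting $\Lambda\nearrow\bbZ^d$ completes the proof.\qed

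\subsection{Proof of Theorem \ref{thm}}

\subsubsection*{The Unital Case}
Let $\rho$ evolve in a finite volume $\Lambda$. By continuity we may assume that it is faithful. Write $\rho_i$ for its eigenvalues and $D=\Tr\rho\log\rho+|\Lambda|\log q$. Hamiltonian terms do not change $D$. In the eigenbasis of $\rho$,
\[
-\dot D=\sum_{x,a}\sum_{i,j}|(F_{a,x})_{ji}|^2\Bigl(\rho_i\log\frac{\rho_i}{\rho_j}-\rho_i+\rho_j\Bigr)\ge\sum_{x,a}\norm{[F_{a,x},\sqrt\rho\,]}_2^2 .
\]
Here the terms $-\rho_i+\rho_j$ sum to zero by unitality. The inequality uses $s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$.

By non-degeneracy, the right-hand side is at least a constant times $\sum_x\norm{\sqrt\rho-\tau_x(\sqrt\rho)}_2^2$, where $\tau_x$ is the normalized partial trace at $x$. The logarithmic Sobolev inequality for products of depolarizing semigroups \cite{MSW,TPK} states that this sum is at least $c_qD$, with $c_q>0$ independent of $\Lambda$.

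Hence $\dot D\le-4gD$ for some $g>0$ depending only on $\caG$. Pinsker's inequality yields
\[
\norm{\e^{t\caL_\Lambda}(A)-\tau(A)}\le2\sqrt{2|\Lambda|\log q}\;\e^{-2gt}\norm A .
\]
Take for $\Lambda$ the $(v+g)t/\mu$-neighbourhood of $X$ and use \eqref{eq:LR}. This proves (1).

\medskip
The remaining parts need two more lemmata.

\begin{lemma}\label{lem:site}
If $\caG$ is not unital, there are self-adjoint $K_1,K_2,\dots$ such that each $\caG_v=\caG+i[K_v,\cdot\,]$ is relaxing, and the purities $p_v=\Tr\varrho_v^2$ of the stationary states $\varrho_v$ are distinct and smaller than one.
\end{lemma}

\begin{proof}
The matrix $F=\sum_a[F_a,F_a^*]$ is self-adjoint, traceless and non-zero. Order an eigenbasis so that the eigenvalues satisfy $f_0\ge\dots\ge f_{q-1}$. Let $(e_j)$ be the discrete Fourier transform of this basis. Then $\langle e_j,Fe_j\rangle=0$. With $\zeta=\e^{2\pi i/q}$,
\[
(1-\zeta)\sum_nf_n\zeta^n=\sum_{n=1}^{q-1}(f_{n-1}-f_n)(1-\zeta^n)
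\]
has positive real part. Hence $\langle e_j,Fe_{j+1}\rangle\ne0$ for all $j$.

Consider the classical chain with rates $\sum_a|\langle e_{j'},F_ae_j\rangle|^2$ from $j$ to $j'$. The uniform law is stationary, because the diagonal of $F$ vanishes. All communicating classes are therefore closed. The projection onto a class commutes with all $F_a$ and $F_a^*$, and so with $F$. Since $\langle e_j,Fe_{j+1}\rangle\ne0$, there is only one class.

Let $K=\sum_jj|e_j\rangle\langle e_j|$. As $\lambda\to\infty$, any limit point of stationary states of $\caG+i\lambda[K,\cdot\,]$ commutes with $K$, and its diagonal is stationary for the classical chain. It therefore equals $\tau$. So for large $\lambda$ all stationary states are faithful. There is then only one, since the line through two of them would contain a stationary state that is not faithful.

This state differs from $\tau$ because $\caG$ is not unital. Its purity thus exceeds $1/q$ and tends to $1/q$. Take $K_v=\lambda_vK$ along a suitable sequence.
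\end{proof}

The next lemma reduces \eqref{eq:cert} to a drift inequality. In it, and from here on, $o(1)$ denotes an error that tends to zero in norm as $r\to\infty$, uniformly in the position.

\begin{lemma}\label{lem:drift}
Fix eroding sets $N_i\subset[-M,M]^d$ and numbers $C,\kappa>0$, $0<a_0<a_1$. For a sequence $r\to\infty$, let $\caL$ be a local generator whose terms have diameter at most $M$ in cell units. Let $0\le R_b\le C$ be an observable in the cell $b$ with an eigenvalue not exceeding $a_0$. Suppose that:
\begin{enumerate}
\item[(i)] $\norm{\caL R_b}\le C$, and $\caL\,\e^{\lambda R_b}=\lambda\,\e^{\lambda R_b/2}(\caL R_b)\,\e^{\lambda R_b/2}+o(1)$ for each $\lambda>0$;
\item[(ii)] for each $i$ and each continuous $\phi\ge0$ with $\phi\ge1$ on $[a_1,\infty)$,
\[
\caL R_b\le\kappa(a_0-R_b)+C\sum_{b'\in b+N_i}\phi(R_{b'})+o(1).
\]
\end{enumerate}
Then for all large $r$ there are $l,\epsilon'>0$ such that every local generator with $\tnorm{\caL'-\caL}_l\le\epsilon'$ has a stationary state $\omega$ with $\omega(R_b)\le a_1$ for all $b$.
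\end{lemma}

\begin{proof}
Put $\Delta=(a_1-a_0)/4$, $\gamma=\kappa\Delta$ and $T=\Delta/(C+1)$. Let $P_b^j$ be the spectral projection of $R_b$ onto $[0,t_j]$, where $t_j=a_0+2\Delta+j\gamma T/2$. Choose $k\ge1$ with $t_k\ge C$. Let $\epsilon$ be given by Theorem~\ref{crit} for $\alpha=\Delta/C$. None of these numbers depends on $r$.

For given $b,i,j$ and parameters $\lambda,\mu\ge1$, define
\[
X(t)=\e^{\lambda(R_b-t_{(j-1)_+}-\gamma t)},\qquad Y_{b'}(t)=\e^{\mu(R_{b'}-a_1+(C+1)t)} .
\]
By (i), $\dot Y_{b'}-\caL Y_{b'}\ge\phi(R_{b'})-o(1)$ with $\phi(s)=\e^{\mu(s-a_1)}$. Apply (i) and (ii) with this $\phi$. Since $0\notin N_i$,
\[
\caL X-\dot X\le\lambda X\bigl(\gamma+\kappa(a_0-R_b)\bigr)+C_\lambda\sum_{b'\in b+N_i}\phi(R_{b'})+o(1),\qquad C_\lambda=\lambda C\e^{\lambda C}.
\]
The first term is non-positive where $R_b\ge a_0+\Delta$. Elsewhere it is at most $\eta_\lambda=\lambda(\gamma+\kappa a_0)\e^{-\lambda\Delta}$. Hence, for large $r$,
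\[
Z(t)=X(t)+C_\lambda\sum_{b'\in b+N_i}Y_{b'}(t)+2\eta_\lambda t
\]
satisfies the first two conditions in \eqref{eq:cert}. Moreover
\[
\norm{\Pi Z(T)\Pi}\le\e^{-\lambda\gamma T/2}+C_\lambda|N_i|\,\e^{-\mu\Delta}+2\eta_\lambda T .
\]
Choosing first $\lambda$, then $\mu$ and then $r$ large, we obtain \eqref{eq:cert}.

Start from a product over cells of vectors in the ranges of the $P_b^0$. Decrease $\epsilon'$ so that $\norm{\caL'R_b}\le C+1$. By Theorem~\ref{crit}, the expectation of $R_b$ is at all times at most $t_0+\alpha C+(C+1)T=a_1$. Any weak* limit point of the time averages is the required state.
\end{proof}

\subsubsection*{Block Observables}
Assume that $\caG$ is not unital, and take $K_1,\dots,K_m$ from Lemma~\ref{lem:site}. A \emph{block} $y$ is a segment of $n$ sites in the first coordinate direction, labelled by its first site. For $q=2$ we use all $y\in\bbZ^d$. For $q>2$ we use only the disjoint blocks with $y\in n\bbZ\times\bbZ^{d-1}$.

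Let $\av a_y$ be the average of $a_x$ over the block. Let $S_y$ be the average of the swap operators of its pairs of distinct sites. If $(f_\mu)$ is a self-adjoint Hilbert--Schmidt orthonormal basis, the swap equals $\sum_\mu f_\mu\otimes f_\mu$. Hence
\begin{equation}\label{eq:swap}
\sum_\mu\av{f_\mu}_y^2=\frac{n-1}nS_y+\frac qn .
\end{equation}
The operator $S_y$ commutes with every permutation invariant operator on the block.

Fix $v$. The real space $\{a=a^*:\varrho_v(a)=0\}$ is invariant under $\e^{t\caG_v}$, which decays exponentially on it. Take an orthonormal basis $(a_\beta)$ for the inner product $\int_0^\infty\Tr(\e^{t\caG_v}(a)\,\e^{t\caG_v}(a'))\,dt$. In this basis, the matrix of $\caG_v$ has a negative definite symmetric part. Put
\[
V_y=\sum_\beta\av{a_\beta}_y^2 .
\]
Let $\bar\caG_v$ be the sum of $\caG_v$ over all sites. Then $\bar\caG_v\av a_y^2=\{\av{\caG_va}_y,\av a_y\}+O(1/n)$. Next, insert $f_\mu=\varrho_v(f_\mu)+(f_\mu-\varrho_v(f_\mu))$ in \eqref{eq:swap}. This writes $S_y-p_v$ as a linear plus a quadratic expression in the $\av{a_\beta}_y$, up to $O(1/n)$. We obtain
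\begin{equation}\label{eq:block}
\bar\caG_vV_y\le-\kappa V_y+C_*/n,\qquad (S_y-p_v)^2\le C_*(V_y+1/n),
\end{equation}
with $\kappa,C_*>0$ independent of $n$ and of $v\le m$.

For $q=2$ we make a particular choice of basis. Write the evolution of the Bloch vector under $\caG^*$ as $\dot{\mathbf s}=G\mathbf s+\mathbf c$, where $\mathbf c\ne0$. The function $\mathbf s\cdot G\mathbf s+\mathbf c\cdot\mathbf s$ is non-positive on the unit sphere. Comparing $\pm\mathbf s$ gives $G+G^T\le0$.

Suppose that a unit vector $\mathbf e$ lies in the kernel of $G+G^T$. Comparing $\pm\mathbf e$ gives $\mathbf c\cdot\mathbf e=0$, so the function attains its maximum on the sphere at $\mathbf e$. Its gradient $\mathbf c$ there is then parallel to $\mathbf e$. This forces $\mathbf c=0$, a contradiction. So $G+G^T<0$.

Adding $K_v$ changes only the antisymmetric part of $G$. We may therefore take $a_\beta=\sigma^\beta-\varrho_v(\sigma^\beta)$. By \eqref{eq:swap}, this gives
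\begin{equation}\label{eq:form}
V_y=c_1S_y+\av a_y+c_2\qquad(q=2)
\end{equation}
for some matrix $a$ and numbers $c_1,c_2$.

For a cube $W$, let $S_W$ and $V_W$ be the averages of $S_y$ and $V_y$ over the blocks contained in $W$. The square is operator convex, so
\begin{equation}\label{eq:cube}
(S_W-p_v)^2\le C_*(V_W+1/n).
\end{equation}
Put $\delta=\frac14\min_{v\ne w}|p_v-p_w|$. Choose $a_1>0$ and then $n$ so that, with $a_0=a_1/2$,
\begin{equation}\label{eq:const}
C_*(2^da_1+1/n)<\delta^2/2,\qquad C_*/n\le\kappa a_0,\qquad \varrho_v^{\otimes n}(V_y)\le a_0
\end{equation}
for all $v\le m$. The last expectation is $O(1/n)$. From now on, constants may depend on $n$, and $r$ is a large multiple of $n$. Let $R_b$ be the average $V_W$ for $W$ equal to the cell $b$.

\subsubsection*{The Hamiltonian}
Let $d\ge2$. Let $z_1,z_2,z_3\in\bbZ^d$ have first two coordinates $(21,0)$, $(0,21)$ and $(-21,-21)$, and all other coordinates zero. Each site $x$ has three disjoint \emph{windows}
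\[
W_j(x)=x+rz_j+[0,10r)^d .
\]
If $x$ lies in the cell $b$, then $W_j(x)$ is covered by the cells $b+z_j+\{0,\dots,10\}^d$, which do not include $b$. The sets
\[
N_i=\bigcup_{j\ne i}\bigl(z_j+\{0,\dots,10\}^d\bigr),\qquad i=1,2,3,
\]
are eroding, with $\ell_1(b)=b_2-2b_1$, $\ell_2(b)=b_1-2b_2$ and $\ell_3(b)=b_1+b_2$.

Let $\chi_w:\mathbb R\to[0,1]$ be smooth, equal to one on $[p_w-\delta,p_w+\delta]$ and supported in $(p_w-2\delta,p_w+2\delta)$. Put $\operatorname{maj}(s_1,s_2,s_3)=s_1s_2+s_1s_3+s_2s_3-2s_1s_2s_3$. We define
\begin{equation}\label{eq:H}
\theta_x^w=\operatorname{maj}\bigl(\chi_w(S_{W_1(x)}),\chi_w(S_{W_2(x)}),\chi_w(S_{W_3(x)})\bigr),\qquad H=\sum_x\sum_{w=1}^m\theta_x^w\,(K_w)_x .
\end{equation}
All factors in a term have disjoint supports, so $H$ is self-adjoint. It is periodic, and it is translation invariant if $q=2$. Its terms have diameter at most $M=60$ in cell units.

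\subsubsection*{The Back-action}
For every window $W$ and every cell $b$,
\begin{equation}\label{eq:back}
\norm{[S_W,R_b]}=O(r^{-d-1}).
\end{equation}
For $q>2$ the commutator vanishes, since blocks are equal or disjoint and $V_y$ is permutation invariant.

For $q=2$ we use \eqref{eq:form}. The sum of the one-body terms over the cell is a field that is uniform except near the boundary of the cell. It therefore commutes with all but $O(r^{d-1})$ of the $S_y$. In the double sum of the $[S_y,S_{y'}]$, the pairs with both blocks in the intersection of $W$ and the cell cancel by antisymmetry. Only $O(r^{d-1})$ other pairs of blocks overlap. The two averages contribute a factor $O(r^{-2d})$, and \eqref{eq:back} follows.

The Fourier representation of $\chi_w$ gives $\norm{[\chi_w(S_W),R_b]}\le C\norm{[S_W,R_b]}$. Only $O(r^d)$ sites have a window that meets $b$. Hence
\begin{equation}\label{eq:LRb}
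\caL R_b=\sum_{x\in b}\Bigl(\caG_xR_b+\sum_w\theta_x^w\,i[(K_w)_x,R_b]\Bigr)+O(1/r).
\end{equation}
For $x\in b$, the operator $\theta_x^w$ commutes with the algebra of the cell.

\subsubsection*{Verification of Lemma \ref{lem:drift}}
This is a mean-field computation in the spirit of \cite{AM}. The commutator of $R_b$ with a bounded operator on a bounded number of sites is $O(r^{-d})$. So \eqref{eq:LRb} shows that $\caL R_b$ is bounded and that $[R_b,\caL R_b]=o(1)$.

The Hamiltonian part of $\caL$ is a derivation, and
\[
\caG_x(AA')-\caG_x(A)A'-A\caG_x(A')=\sum_a[F_{a,x}^*,A][A',F_{a,x}] .
\]
When $A$ and $A'$ are powers of $R_b$, the sum of these corrections over $x$ is $O(r^{-d})$, with constants growing at most exponentially in the degree. Summing the exponential series gives (i).

For (ii), subtract the Kronecker symbol $\delta_{vw}$ from $\theta_x^w$ in \eqref{eq:LRb}. By \eqref{eq:block} and \eqref{eq:const},
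\begin{equation}\label{eq:drift}
\caL R_b\le\kappa(a_0-R_b)+Cr^{-d}\sum_{x\in b}\sum_w|\theta_x^w-\delta_{vw}|+o(1).
\end{equation}
It remains to show that, for $x\in b$ and each $i$,
\begin{equation}\label{eq:vote}
|\theta_x^w-\delta_{vw}|\le\sum_{b'\in b+N_i}\phi(R_{b'})+o(1).
\end{equation}
For a window $W$, positivity of the $V_y$ gives $V_W\le10^{-d}\sum_{b'}R_{b'}+o(1)$. The sum is over the at most $11^d$ cells that meet $W$.

Take any sequence of sites $x=x(r)$, and pass to the C*-algebra of bounded sequences modulo null sequences. By \eqref{eq:back}, the $S_{W_j(x)}$ and the $R_{b'}$ commute there. It is thus enough to check \eqref{eq:vote} for numbers that obey the bound on $V_W$ combined with \eqref{eq:cube}.

If some $R_{b'}$ with $b'\in b+N_i$ is at least $a_1$, the right-hand side of \eqref{eq:vote} is at least one. Otherwise \eqref{eq:const} gives $|S_{W_j(x)}-p_v|<\delta$ for both $j\ne i$. Two of the three arguments of the majority then equal $\delta_{vw}$, and so does $\theta_x^w$. This proves \eqref{eq:vote}, and hence (ii). The eigenvalue condition follows from the last inequality in \eqref{eq:const}.

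\subsubsection*{Conclusion}
Apply Lemma~\ref{lem:drift} for $v=1,\dots,m$, with the same large $r$ and the smallest of the resulting $l$ and $\epsilon'$. Every $\caL'$ close to $\caL$ has stationary states $\omega_v$ in which the corresponding $R_b$ has expectation at most $a_1$.

Let $W$ be a cell. By \eqref{eq:cube} and \eqref{eq:const}, $\omega_v((S_W-p_v)^2)<\delta^2/2$. So $\omega_v$ gives weight more than $1/2$ to the spectral subspace $|S_W-p_v|\le\delta$. These $m$ subspaces are orthogonal. The matrix of their weights is therefore strictly diagonally dominant, and the $\omega_v$ are linearly independent. This proves (2).

For (3), note that $\caG$ is not unital. Use only $K_1$, with $\delta=(1-p_1)/4$, and the two windows
\begin{equation}\label{eq:win}
W_1(x)=[x+r,x+11r),\qquad W_2(x)=[x-11r,x-r).
\end{equation}
The sets $N_1=\{1,\dots,11\}$ and $N_2=-N_1$ are eroding, with $\ell_1(b)=b$ and $\ell_2(b)=-b$. Put $H=\sum_x\theta_x(K_1)_x$, where
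\[
\theta_x=1-\bigl(1-\chi_1(S_{W_1(x)})\bigr)\bigl(1-\chi_1(S_{W_2(x)})\bigr).
\]
Now $\theta_x=1$ as soon as one window has $|S_W-p_1|\le\delta$. The argument above applies with $v=1$. It yields a stationary state in which $S_W$ has expectation within $\delta$ of $p_1$.

On the other hand, consider the product of the pure stationary states of $\caG$. Its restriction to a window is an eigenvector of $S_W$ with eigenvalue one, so it is annihilated by every $\theta_x$. It is therefore a second stationary state.\qed

\subsection{Proof of the Corollary}
One direction is Theorem~\ref{thm}(2). For the other, let $\caG$ be unital and $\eta>0$. Then $\caG+\eta(\tau(\cdot)1-\mathrm{id})$ is unital and non-degenerate. By Theorem~\ref{thm}(1), the perturbed dynamics has a unique stationary state for every $H$. For each $l$, the norm of this perturbation tends to zero with $\eta$.\qed

\subsection{Proof of the Proposition}
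We use the blocks for $q=2$, the windows \eqref{eq:win} and the sets $N_1,N_2$ that go with them. We have $U_W=2(1-S_W)$, so
\[
0\le U_W\le1+3/(n-1).
\]
The Hamiltonian is $H=J\sum_x\theta_x\sigma_x^1$ with $\theta_x=U_{W_1(x)}+U_{W_2(x)}$.

Abbreviate $s_\beta=\av{\sigma^\beta}_y$ and $\eta=3/(4J)$, and put
\[
V_y=s_1^2+(s_2-\eta/2)^2+s_3^2 .
\]
This is of the form \eqref{eq:form}. Hence \eqref{eq:back}, \eqref{eq:LRb} and condition (i) of Lemma~\ref{lem:drift} hold as before.

Below, $E$ denotes errors of norm at most $C_h(\eta+1/n)$. With $\bar\caG=\sum_x\caG_x$, direct computation gives
\[
\bar\caG V_y=-s_1^2-s_2^2-2s_3^2-2s_3+E,\qquad \sum_xi[J\sigma_x^1,V_y]=\tfrac32s_3 .
\]
Within a block, $\theta_x=\theta_y+o(1)$. For blocks in the cell $b$, the operator $\theta_y$ commutes with $s_3$, so that $2(\frac34\theta_y-1)s_3\le s_3^2+(\frac34\theta_y-1)^2$. Averaging over these blocks gives
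\[
\caL R_b\le-R_b+\operatorname{avg}_y\bigl(\tfrac34\theta_y-1\bigr)^2+E+o(1).
\]

Take $a_0=0.27$ and $a_1=0.3$. By \eqref{eq:swap}, $1-U_W\le V_W+E$. We argue with commuting numbers, as for \eqref{eq:vote}. If $R_{b'}<a_1$ on $b+N_i$, then $U_{W_i(y)}\ge1-0.33-\norm E\ge2/3$ for large $J$ and $n$. In that case
\[
\tfrac23\le\theta_y\le2+\frac6{n-1},\qquad\text{so}\qquad\bigl(\tfrac34\theta_y-1\bigr)^2\le\tfrac14+O(1/n).
\]
In every case $(\frac34\theta_y-1)^2\le1$ for large $n$. Hence (ii) holds with $\kappa=1$ once $J$ and $n$ are large. The eigenvalue condition holds because $\tau(V_y)=3/n+\eta^2/4$.

Fix such $J$ and $n$, and then a large $r$. For all couplings near $J$, Lemma~\ref{lem:drift} gives a stationary state in which each $R_b$ has expectation at most $0.3$. A limit point $\omega$ of its averages over translations is stationary and translation invariant. It satisfies
\[
\omega(\sigma_0^3)^2\le\omega(s_3^2)\le\omega(V_0)\le0.3+O(1/r)<0.36 .
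\]
This proves the claim.\qed

\end{document}
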